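# Three- and four-body contacts in the momentum tail of one-dimensional fermions with hybridized $s$- and $p$-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum distribution matrix of one-dimensional spin-orbit-coupled fermions through order $1/q^4$. The expansion holds for any atom number and for zero-range interactions in the $s$-wave channel and all three $p$-wave channels, and it comes with a proven remainder bound. For the model of Qin and Zhang, we confirm the leading terms of their two-body contact matrix. We show that the $1/q^4$ terms require in addition a three-body contact matrix and a four-body contact. With further $p$-wave channels, a three-body spin chirality already enters the spin-mixing $1/q^3$ tail, and the expansion in integer powers can fail immediately after $1/q^4$. We also derive the energy relation and check the tail against exact three-body states.

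## I. Introduction

The large-momentum tail of a gas with short-range interactions is fixed by a few local quantities, the contacts, which also control its thermodynamics [1,2]. In one dimension (1D), an $s$-wave interaction gives a $q^{-4}$ tail [3,4] and a $p$-wave interaction gives a $q^{-2}$ tail [5]. The subleading $p$-wave terms have been expressed through two-body correlations in Refs. [6,7].

Spin-orbit coupling (SOC) makes the two partial waves interfere. Qin and Zhang [8] considered an $s$-wave interaction between opposite spins together with a $p$-wave interaction between $\uparrow$ atoms. By matching an operator product expansion in the two-body sector, they wrote the momentum distribution through $q^{-4}$ in terms of a contact matrix [9], and found a spin-mixing tail $-C_{SP}/q^3$. The same interference underlies a construction of anyons from spin-1/2 fermions [10].

There are reasons to expect that two-body matching is not sufficient. For spinless $p$-wave fermions, a three-body contact appears in the energy relation [11,12]. For spinless anyons, Hidalgo-Sacoto, Busch, and Blume obtained the $N$-body tail through $q^{-3}$ and found a three-body term [13]. They noted that the next order would involve four-body correlations, and did not evaluate it for general $N$.

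Here we derive the complete $N$-body tail through $q^{-4}$, with SOC and with four independent scattering lengths. For the model of Ref. [8] it contains four contacts that are absent there. They are not small: in an exact trimer state, the three-body term reverses the sign of the spin-mixing $q^{-4}$ tail. For general scattering lengths we find that the spin-mixing $q^{-3}$ tail can be nonzero with no $s$-wave interaction at all. The same formula supplies the $q^{-4}$ term for $N$ anyons.

Section II defines the model and Sec. III the contacts. The tail is derived in Sec. IV and the energy relation in Sec. V. Section VI gives exact examples, and Sec. VII discusses the scope of the results. The two appendices prove the estimates on which the derivation rests.

## II. Model

We consider $N$ spin-1/2 fermions with the single-particle Hamiltonian ($\hbar=1$, $p=-i\partial_x$)

$$
\mathcal H^0=\frac{(p+k_0\sigma^z)^2}{2m}+V(x),\qquad V=\Omega\sigma^x+\mathrm{diag}(V_\uparrow,V_\downarrow).
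$$

The smooth potentials $V_\sigma(x)$ contain the trap and the detuning. They are bounded below, and they and their derivatives grow at most polynomially.

By antisymmetry it suffices to know the wave function $\Psi$ in the sector $\mathcal D=\{x_1<\dots<x_N\}$, where we normalize it to one. It takes values in $(\mathbb C^2)^{\otimes N}$, with spin $j$ belonging to the $j$th atom from the left. The gaps are $t_j=x_{j+1}-x_j$, and $\Sigma_j$ is the face $t_j=0$. For the pair $(j,j+1)$, let $\mathcal P_j$ be the spin exchange and set

$$
\Pi_j=\tfrac12(1+\mathcal P_j),\qquad k_j=\tfrac12(p_j-p_{j+1}),\qquad \zeta_j=\tfrac12(\sigma^z_j-\sigma^z_{j+1}).
$$

The singlet has the $s$-wave scattering length $a_s\neq0$. The triplets with $S^z=1,0,-1$ have the $p$-wave scattering lengths $a_+,a_0,a_-$. Infinite values are allowed, and a triplet with zero scattering length is noninteracting. Let $W=\sum_c|c\rangle\langle c|$ and $K=\sum_c|c\rangle\langle c|/a_c$, where both sums run over the channels with $a_c\ne0$. The interaction is the standard zero-range boundary condition [14]

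$$
(1-W_j)\Psi=0,\qquad W_j(k_j+k_0\zeta_j)\Psi=-iK_j\Psi\qquad\text{on }\Sigma_j. \tag{1}
$$

More precisely, the Hamiltonian is defined by the quadratic form

$$
\mathcal E_N(\Psi)=\sum_j\int_{\mathcal D}\left[\frac{|(p_j+k_0\sigma_j^z)\Psi|^2}{2m}+\Psi^\dagger V_j\Psi\right]-\frac1m\sum_j\int_{\Sigma_j}\Psi^\dagger K_j\Psi \tag{2}
$$

on finite-energy functions that obey the first condition in Eq. (1). Integrals over coincidence sets are taken over the distinct positions.

The model of Ref. [8] is the case $a_+=a_p$, $a_0=a_-=0$, which we call the $\uparrow\uparrow$ model. We work with Eq. (1) because a Lagrangian with a momentum cutoff needs a three-body coupling to reproduce it [12].

Throughout, $\Psi$ is an eigenstate of energy $E$ with finite position moments of all orders, as is the case in a harmonic trap. Free-space bound states of given total momentum are included, with all integrals taken per unit length.

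## III. Contact matrix

We first need to know how singular $\Psi$ can be when several atoms meet. Let $\rho_2$ and $\rho_3$ be the second and third smallest gaps. Each is replaced by 1 if it exceeds 1 or does not exist. Define

$$
\epsilon_0=\begin{cases}1,& a_0=0,\ \text{or all of }a_+,a_0,a_-\text{ are nonzero},\\ 1/2,&\text{otherwise}.\end{cases}
$$

Appendix A proves that, for every $0<\epsilon<\epsilon_0$ and every small $\eta>0$,

$$
|\Psi|\le M,\qquad |\nabla\Psi|\le M\rho_3^{-\eta},\qquad |\nabla^u\Psi|\le M\rho_2^{1+\epsilon-u}\rho_3^{-\epsilon-\eta}\quad(u=2,3,4). \tag{3}
$$

Here $M(x)$ decreases faster than any power. Moreover, $\Psi$ is Hölder continuous with exponent $1-\eta$ on the closed sector, and $\nabla\Psi$ is continuous wherever $\rho_3>0$. These facts make all contacts below finite.

For operators $X,X'$ acting on $n$ consecutive atoms, relabeled $1,\dots,n$, define

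$$
\langle X\rangle_n=\sum_j\int_{x_j=\dots=x_{j+n-1}}\Psi^\dagger X\Psi,\qquad
\{X|X'\}_n=\sum_j\int_{x_j=\dots=x_{j+n-1}}\mathrm{tr}'\,(X\Psi)(X'\Psi)^\dagger .
$$

Derivatives are taken inside $\mathcal D$. The trace $\mathrm{tr}'$ runs over all spins except the first spin of the cluster, so $\{X|X'\}_n$ is a $2\times2$ matrix of $n$-body contacts. Both quantities are zero for $n>N$.

In the $\uparrow\uparrow$ model, a coincident pair at position $R$ has two amplitudes,

$$
\phi_P=2\Psi_{\uparrow\uparrow},\qquad \phi_S=-\frac{2i}{a_s}\Psi_{\uparrow\downarrow}.
$$

For each $R$ they are wave functions of the other $N-2$ atoms. Let $(\cdot,\cdot)$ be their inner product integrated over $R$, and let $Q=p_1+p_2=-i\partial_R$. The contacts of Ref. [8] are then

$$
\begin{aligned}
&C_{\alpha\beta}=(\phi_\alpha,\phi_\beta),\quad C_{Q1}=(\phi_P,Q\phi_P),\quad C_{Q2}=(Q\phi_P,Q\phi_P),\quad C_{SPQ1}=(\phi_S,Q\phi_P),\\
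&C_r=m\int dR\,\big[(E-2V_\uparrow(R))\|\phi_P\|^2-\mathcal E_{N-2}(\phi_P)\big]-\tfrac14C_{Q2},
\end{aligned}
$$

with $\alpha,\beta\in\{S,P\}$. For $V_\uparrow=0$, $C_r$ is the dimer contact containing $i\partial_t+\partial_R^2/4m$.

At a triple coincidence, Eq. (1) again leaves two amplitudes:

$$
\Psi=\tau_P|{\uparrow\uparrow\uparrow}\rangle+\tau_S\big(|{\uparrow\uparrow\downarrow}\rangle-|{\uparrow\downarrow\uparrow}\rangle+|{\downarrow\uparrow\uparrow}\rangle\big). \tag{4}
$$

The new contacts are

$$
C^{(3)}_{\alpha\beta}=\sum_j\int_{x_j=x_{j+1}=x_{j+2}}\tau_\alpha^\dagger\tau_\beta,\qquad
C^{(4)}=\sum_j\int_{x_j=\dots=x_{j+3}}|\Psi_{\uparrow\uparrow\uparrow\uparrow}|^2 .
$$

## IV. Momentum tail

### A. General scattering lengths

As in Refs. [3,11,13], we extract the tail from the singularities of the wave function. Tag one atom at $x$, and let the spectators be at $Y=(y_1<\dots<y_{N-1})$. With the tagged spin written first, the antisymmetric wave function for $y_{j-1}<x<y_j$ is

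$$
f(x;Y)=U_j\Psi(y_1,\dots,y_{j-1},x,y_j,\dots),\qquad U_j=(-1)^{j-1}\mathcal P_1\cdots\mathcal P_{j-1}.
$$

The momentum distribution matrix is

$$
n(q)=\int dY\,\mathrm{tr}'\hat f\hat f^\dagger,\qquad \hat f=\int dx\,e^{-iqx}f,
$$

where the spectator spins are traced out. It obeys $\int\frac{dq}{2\pi}\mathrm{tr}\,n=N$, so it equals the system length times the matrix of Ref. [8].

The jump of $p^uf$ at $x=y_j$ is

$$
J_j^u=G_j^{(u)}\Psi\big|_{\Sigma_j},\qquad G_j^{(u)}=U_{j+1}p_{j+1}^u-U_jp_j^u,\qquad G_j\equiv G_j^{(0)}.
$$

Put $A_u=\sum_je^{-iqy_j}J_j^u$. Three integrations by parts give the exact identities

$$
iq\hat f=A_0+\frac{A_1+Z}{q},\qquad Z\equiv i\,\widehat{p^2f}=\frac{A_2+i\,\widehat{p^3f}}{q}, \tag{5}
$$

where the derivatives are taken between the spectators. Appendix B shows that the products $A_0\widehat{p^3f}^{\,\dagger}$, $A_1Z^\dagger$, and $ZZ^\dagger$ integrate to $O(|q|^{-\epsilon})$. Hence

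$$
n(q)=\sum_{u+v\le2}\frac1{q^{2+u+v}}\sum_{j,l}\int dY\,e^{-iq(y_j-y_l)}\,\mathrm{tr}'J_j^uJ_l^{v\dagger}+O(|q|^{-4-\epsilon}). \tag{6}
$$

The terms with $j=l$ are two-body contacts. The terms with $j\ne l$ describe interference between collisions with two different spectators, which a two-body calculation cannot detect.

Take $j>l$; the terms with $j<l$ give the Hermitian conjugate. Use the gaps $s_i=y_{i+1}-y_i$ as variables, so that the phase is $\exp[-iq(s_l+\dots+s_{j-1})]$. Integrate by parts in these gaps until the prefactor is $q^{-4}$ or no phase is left. By Appendix B, every integral that still contains a phase is $O(|q|^{-\epsilon})$. The terms without a phase are the following.

(i) For $j=l+1$ and $u+v\le1$, the boundary values at $s_l=0$ give

$$
\frac{\{G_2|G_1\}_3}{iq^3}+\frac{\{G_2^{(1)}|G_1\}_3+\{G_2|G_1^{(1)}\}_3}{iq^4}.
$$

(ii) For $j=l+2$ and $u=v=0$, the value at $s_l=s_{l+1}=0$ gives $-\{G_3|G_1\}_4/q^4$.

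(iii) For $j=l+1$ and $u=v=0$, the second integration by parts gives $-q^{-4}$ times the derivative at $s_l=0$. We may take this derivative to be $\frac12(\sum_{i>l}\partial_{y_i}-\sum_{i\le l}\partial_{y_i})$. Its part $\frac12(\partial_{y_{l+1}}-\partial_{y_l})$ contributes

$$
\frac{\{G_2(p_2+p_3-p_1)|G_1\}_3+\{G_2|G_1(p_1+p_2-p_3)\}_3}{2iq^4}.
$$

The other parts are total derivatives. They leave the boundaries $y_{l+2}=y_{l+1}$ and $y_{l-1}=y_l$, each with weight $-\frac12$.

Collecting these terms gives our main result. **For every $N$, all scattering lengths, all $k_0$ and $\Omega$, and every $0<\epsilon<\epsilon_0$,**

$$
\boxed{\,n(q)=\sum_{u+v\le2}\frac{\{G_1^{(u)}|G_1^{(v)}\}_2}{q^{2+u+v}}+\left[\frac{T}{iq^3}+\frac{T'}{iq^4}-\frac{F}{q^4}+\mathrm{H.c.}\right]+O(|q|^{-4-\epsilon})\,} \tag{7}
$$

as $q\to\pm\infty$, where

$$
\begin{aligned}
T&=\{G_2|G_1\}_3,\qquad T'=\{B_2|G_1\}_3+\{G_2|B_1\}_3,\\
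F&=\{G_3|G_1\}_4-\tfrac12\{G_2|G_1\}_4-\tfrac12\{G_3|G_2\}_4,\\
B_1&=G_1^{(1)}+\tfrac12G_1(p_1+p_2-p_3)=-\Pi_1(2p_1+2p_2-p_3)-2(1-\Pi_1)k_1,\\
B_2&=G_2^{(1)}+\tfrac12G_2(p_2+p_3-p_1)=\mathcal P_1\big[\Pi_2(2p_2+2p_3-p_1)+2(1-\Pi_2)k_2\big].
\end{aligned}
$$

### B. The $\uparrow\uparrow$ model

We now evaluate Eq. (7) for the model of Ref. [8].

*Two-body terms.* With $\phi_r=2(k_1^2\Psi)_{\uparrow\uparrow}$, we have

$$
\begin{aligned}
-G_1\Psi&=\phi_P|{\uparrow\uparrow}\rangle,\\
-G_1^{(1)}\Psi&=\tfrac12Q\phi_P|{\uparrow\uparrow}\rangle+\phi_S\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big),\\
-G_1^{(2)}\Psi&=\big(\tfrac14Q^2\phi_P+\phi_r\big)|{\uparrow\uparrow}\rangle-\big(Q\phi_S+2k_0\phi_S+m\Omega\phi_P\big)|{\downarrow\uparrow}\rangle+\cdots .
\end{aligned}
$$

The omitted terms have a $\downarrow$ spectator and do not contribute. The last line uses Eq. (1) and the $S^z=0$ triplet component of the Schrödinger equation on the face. That component fixes $2(\Pi_1k_1^2\Psi)_{\downarrow\uparrow}=-2k_0\phi_S-m\Omega\phi_P$.

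These derivatives are pointwise. To express them through the contacts of Sec. III, we must account for a third atom, at $y$, crossing the pair.

By Eq. (4), $\phi_P$ is continuous at $y=R$. Since $\nabla\Psi$ is continuous at the triple point, the cusp conditions with the two members of the pair add. Thus $\partial_y\phi_P$ jumps by $-4\phi_P/a_p$ for an $\uparrow$ atom and by $-4\phi_P/a_s$ for a $\downarrow$ atom. The same jumps occur in $\partial_R\phi_P$ as $R$ increases through $y$. As $R$ passes an $\uparrow$ atom, $\phi_S$ jumps from $2i\tau_S/a_s$ to $-2i\tau_S/a_s$, while it vanishes at a $\downarrow$ atom.

Put $\Xi=C^{(3)}_{PP}/a_p+C^{(3)}_{SS}/a_s$. Integration by parts then gives

$$
\begin{aligned}
(\phi_P,Q^2\phi_P)&=C_{Q2}-16\Xi,\\
(Q\phi_S,\phi_P)&=C_{SPQ1}+8C^{(3)}_{SP}/a_s,\\
(\phi_P,\phi_r)&=C_r-k_0C_{Q1}-k_0^2C_{PP}+12\Xi .
\end{aligned}
$$

The last line uses the Schrödinger equation in the form

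$$
\phi_r=\Big[m\Big(E-2V_\uparrow-\sum_{\rm others}\mathcal H^0\Big)-\tfrac14(Q+2k_0)^2\Big]\phi_P .
$$

Of the $12\Xi$, the motion of the pair supplies $4\Xi$ and that of the other atoms supplies $8\Xi$.

*Three-body terms.* At a triple point, Eq. (1) gives $p_{1,3}\Psi_{\uparrow\uparrow\uparrow}=(p_2\mp2i/a_p)\Psi_{\uparrow\uparrow\uparrow}$. Together with Eq. (4), this yields

$$
\begin{aligned}
G_1\Psi&=-2\tau_P|{\uparrow\uparrow\uparrow}\rangle-2\tau_S|{\uparrow\uparrow\downarrow}\rangle,\qquad
G_2\Psi=2\tau_P|{\uparrow\uparrow\uparrow}\rangle+2\tau_S|{\uparrow\downarrow\uparrow}\rangle,\\
B_1\Psi&=\Big(\tfrac{6i}{a_p}-3p_2\Big)\Psi_{\uparrow\uparrow\uparrow}|{\uparrow\uparrow\uparrow}\rangle+\tfrac{2i\tau_S}{a_s}\big(|{\downarrow\uparrow\uparrow}\rangle-|{\uparrow\downarrow\uparrow}\rangle\big)+(\cdots)|{\uparrow\uparrow\downarrow}\rangle,\\
B_2\Psi&=\Big(\tfrac{6i}{a_p}+3p_2\Big)\Psi_{\uparrow\uparrow\uparrow}|{\uparrow\uparrow\uparrow}\rangle+\tfrac{2i\tau_S}{a_s}\big(|{\downarrow\uparrow\uparrow}\rangle-|{\uparrow\uparrow\downarrow}\rangle\big)+(\cdots)|{\uparrow\downarrow\uparrow}\rangle .
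\end{aligned}
$$

The unspecified coefficients drop out of the spectator trace. The matrix $T=-4C^{(3)}_{PP}|{\uparrow}\rangle\langle{\uparrow}|$ is Hermitian, so it cancels in Eq. (7). The terms with $p_2$ also cancel, leaving

$$
-iT'+\mathrm{H.c.}=\begin{pmatrix}-48C^{(3)}_{PP}/a_p+16C^{(3)}_{SS}/a_s&-8C^{(3)}_{SP}/a_s\\ -8C^{(3)}_{PS}/a_s&0\end{pmatrix}.
$$

*Four-body terms.* Only a tagged $\uparrow$ atom has jumps, and its amplitude changes sign at each $\uparrow$ spectator. Three $\uparrow$ spectators give $F_{\uparrow\uparrow}=(4+2+2)C^{(4)}$. The spectator orders $\downarrow\uparrow\uparrow$, $\uparrow\downarrow\uparrow$, and $\uparrow\uparrow\downarrow$ have equal weight and coefficients $2,-4,2$, so they cancel. Amplitudes with two coincident $\downarrow$ atoms vanish.

Adding the three parts, we obtain

$$
\boxed{\begin{aligned}
n_{\uparrow\uparrow}&\simeq\frac{C_{PP}}{q^2}+\frac{C_{Q1}}{q^3}+\frac{2C_r-2k_0^2C_{PP}-2k_0C_{Q1}+\frac34C_{Q2}+C_{SS}}{q^4}\\
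&\quad+\frac{32C^{(3)}_{SS}/a_s-32C^{(3)}_{PP}/a_p-16C^{(4)}}{q^4},\\
n_{\uparrow\downarrow}&\simeq-\frac{C_{SP}}{q^3}-\frac{2k_0C_{SP}+\frac32C_{SPQ1}+m\Omega C_{PP}+16C^{(3)}_{SP}/a_s}{q^4},\\
n_{\downarrow\downarrow}&\simeq\frac{C_{SS}}{q^4},
\end{aligned}} \tag{8}
$$

with errors $O(|q|^{-4-\epsilon})$ for every $\epsilon<1$.

The leading term of each element agrees with Ref. [8] and is thereby established for all $N$. The terms containing $C^{(3)}_{\alpha\beta}$ and $C^{(4)}$ are new.

In addition, the coefficients $1,\frac34,\frac32$ of $C_{Q1}/q^3$, $C_{Q2}$, and $C_{SPQ1}$ replace the values $2,\frac52,2$ of Ref. [8]. The latter values result when the $p$-wave vertex carries $q$ instead of the relative momentum $q-Q/2$. Our first two coefficients agree with Ref. [6].

### C. The spin-mixing tail and spin chirality

The cancellation of $T$ found above does not hold in general. For arbitrary scattering lengths,

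$$
-G_1^{(1)}\Psi=\Big[\Pi_1Q-\frac{2i}{a_s}(1-\Pi_1)-2k_0\zeta_1\Pi_1\Big]\Psi,\qquad
\mathrm{tr}(\sigma^\mu T)=-4\langle\Pi_1\sigma_2^\mu\Pi_2\rangle_3 .
$$

Insert $\mathcal P_j=(1+\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1})/2$. Define the pair spin $\mathbf S=(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$ and the vector chirality $\boldsymbol\chi_{ij}=\boldsymbol\sigma_i\times\boldsymbol\sigma_j$. For the spin-mixing components $\mu=x,y$, Eq. (7) becomes

$$
\begin{aligned}
\mathrm{tr}\,\sigma^\mu n=\frac{4\langle S^\mu\rangle_2}{q^2}+\frac1{q^3}\Big[&4\,\mathrm{Re}\langle S^\mu(Q+2k_0S^z)\rangle_2+\frac2{a_s}\langle\chi^\mu_{12}\rangle_2\\
&+\frac12\langle3\chi^\mu_{12}+3\chi^\mu_{23}+\chi^\mu_{13}\rangle_3\Big]+O(q^{-4}).
\end{aligned} \tag{9}
$$

In the $\uparrow\uparrow$ model only the term proportional to $1/a_s$ survives. The contact $C_{SP}$ is therefore the vector chirality of a coincident pair. In general, the chirality of a coincident triple enters at the same order.

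### D. Anyons

The derivation of Eq. (7) also applies to a scalar $\Psi$ with scattering length $a$ and $U_j=e^{i(j-1)\vartheta}$, provided $B_{1,2}$ are taken in their first form. This describes the bosonic anyons of Ref. [13].

Let $\Psi$ be real and put $s=\sin(\vartheta/2)$. Then

$$
n(q)=\frac{4s^2\langle1\rangle_2}{q^2}+\frac{\sin\vartheta}{q^3}\Big[\frac4a\langle1\rangle_2+8s^2\langle1\rangle_3\Big]+\frac{\mathcal C}{q^4}+O(|q|^{-4-\epsilon}).
$$

The first two orders reproduce Eq. (21) of the first paper in Ref. [13]. The next coefficient is

$$
\begin{aligned}
\mathcal C={}&\frac{4(1-s^2)}{a^2}\langle1\rangle_2+s^2\big[\{Q|Q\}_2+\langle2Q^2+8k_1^2\rangle_2\big]\\
&+\frac{16s^2}{a}(1+4\cos\vartheta)\langle1\rangle_3+16s^4(1+2\cos\vartheta)\langle1\rangle_4 .
\end{aligned}
$$

## V. Other universal relations

The adiabatic relations follow by differentiating Eq. (2), which gives $\partial E/\partial(-1/a_c)=\big\langle|c\rangle\langle c|\big\rangle_2/m$. They contain only two-body contacts and agree with Ref. [8].

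The energy relation does contain a three-body contact. With $\tilde p=p+k_0\sigma^z$, one integration by parts gives

$$
i(q+k_0\sigma^z)\hat f=A_0+i\widehat{\tilde pf}.
$$

We square this identity, integrate over $Y$ and over $|q|<\Lambda$ with measure $dq/2\pi$, and let $\Lambda\to\infty$. By Eq. (3), the functions being transformed have bounded variation. Fourier inversion therefore returns the mean of the two one-sided limits at each jump. There are four contributions:

- The square of $\widehat{\tilde pf}$ gives $2m$ times the kinetic term of Eq. (2).
- The diagonal part of $|A_0|^2$ is the constant integrand $4\langle\Pi_1\rangle_2$.
- The off-diagonal part of $|A_0|^2$ gives $\mathrm{Re}\,\mathrm{tr}\,T=-4\,\mathrm{Re}\langle\Pi_1\Pi_2\rangle_3$.
- The cross term gives $-2\,\mathrm{Re}\langle i\Pi_1(\tilde p_1-\tilde p_2)\rangle_2=-4\langle\Pi_1K_1\rangle_2$, by Eq. (1).

Substitution into Eq. (2) yields

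$$
\begin{aligned}
E=\langle V\rangle&+\frac1{2m}\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}\frac{dq}{2\pi}\Big[\mathrm{tr}\,(q+k_0\sigma^z)^2n(q)-4\langle\Pi_1\rangle_2\Big]\\
&+\frac{\langle\mathcal P_1K_1\rangle_2}{m}+\frac{2\,\mathrm{Re}\langle\Pi_1\Pi_2\rangle_3}{m}.
\end{aligned} \tag{10}
$$

In the $\uparrow\uparrow$ model the second line is $C_{PP}/(4ma_p)-a_sC_{SS}/(2m)+2C^{(3)}_{PP}/m$. For a polarized gas without SOC, Eq. (10) reduces to the relation of Sekino, Tan, and Nishida [11].

## VI. Contacts in exactly solvable states

### A. Hybridized trimers

Take the $\uparrow\uparrow$ model with $a_s=a_p>0$, and use this length as the unit. Set $\Omega=0$, $V_\uparrow=0$, and $V_\downarrow=4k_0^2/3m$. Two trimers of McGuire type [15] are then degenerate at zero total momentum, and their superposition is

$$
\Psi=4e^{-2(x_3-x_1)}\Big[c_P|{\uparrow\uparrow\uparrow}\rangle+c_S\sum_{j=1}^3(-1)^{j-1}e^{2ik_0(x_j-X)}|{\downarrow_j}\rangle\Big].
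$$

Here $X$ is the center of mass, $|{\downarrow_j}\rangle$ has only spin $j$ down, and $|c_P|^2+3|c_S|^2=1$.

With $\gamma=k_0/6$, the Raman matrix element between the two normalized trimers is

$$
\frac{\Omega}{\sqrt3}\,\frac{1-8\gamma^2}{(1+\gamma^2)(1+4\gamma^2)} .
$$

For small $k_0$, a weak Raman coupling thus selects $c_Pc_S^*=\pm1/\sqrt{12}$. The mixed contacts are

$$
C_{SP}=\frac{32\gamma\,c_Pc_S^*}{1+\gamma^2},\qquad C_{SPQ1}=-\frac{64\,c_Pc_S^*}{1+\gamma^2},\qquad C^{(3)}_{SP}=16\,c_Pc_S^* .
$$

We can also compute $n_{\uparrow\downarrow}$ directly. Put $w_\pm(q)=(2-iq)^{-1}\pm(iq)^{-1}$ and $q'=q-8\gamma$. For two $\uparrow$ spectators at $\mp t/2$,

$$
\hat f_\uparrow=8c_Pe^{-2t}\,\mathrm{Re}\big[w_-(q)e^{iqt/2}\big],\qquad
\hat f_\downarrow=8c_Se^{-2t}\,\mathrm{Re}\big[w_+(q')e^{iq't/2}\big].
$$

Integration over $t>0$ gives

$$
\begin{aligned}
n_{\uparrow\downarrow}&=32c_Pc_S^*\,\mathrm{Re}\left[\frac{w_-(q)w_+^*(q')}{4-4i\gamma}+\frac{w_-(q)w_+(q')}{4-i(q-4\gamma)}\right]\\
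&=-\frac{c_Pc_S^*}{1+\gamma^2}\left[\frac{32\gamma}{q^3}+\frac{160+640\gamma^2}{q^4}\right]+O(|q|^{-5}).
\end{aligned}
$$

For the last numerator, Eq. (8) gives $384\gamma^2-96+256(1+\gamma^2)$, in agreement. The three-body term is the last of the three, and it determines the sign at small $k_0$. The formula of Ref. [8] gives $384\gamma^2-128$.

For $k_0=0$, the same direct integration gives $-864|c_P|^2+192|c_S|^2$ for the $q^{-4}$ coefficient of $n_{\uparrow\uparrow}$. Equation (8) reproduces this value from

$$
\begin{aligned}
&C_{Q2}=128\big(|c_P|^2+|c_S|^2\big),\qquad C_r=-224\big(|c_P|^2+|c_S|^2\big),\\
&C_{SS}=32|c_S|^2,\qquad C^{(3)}_{\alpha\alpha}=16|c_\alpha|^2 .
\end{aligned}
$$

### B. Resonant gases

In the remaining examples $k_0=\Omega=0$.

The four-body coefficient can be compared with the uniform polarized gas at $a_p=\infty$ and density $\bar n$. Its momentum distribution per unit length is $4\bar n^2/(q^2+4\bar n^2)$ [16]. Here $\Psi$ is constant and $C^{(4)}=\bar n^4$ per unit length. The exact coefficient $-16\bar n^4$ of $q^{-4}$ thus comes entirely from the four-body term of Eq. (8).

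Next let all four scattering lengths be infinite, and place three atoms in a harmonic trap. The Gaussian ground state times any spin state is an eigenstate. Choose the spins, from left to right, along $y$, $z$, and $z$. All two-body terms in the $x$ component of Eq. (9) vanish, and

$$
n_{\uparrow\downarrow}+n_{\downarrow\uparrow}=\frac{2\langle1\rangle_3}{q^3}+O(q^{-4}),\qquad \langle1\rangle_3>0 .
$$

The leading spin-mixing tail is here a pure three-body effect.

### C. A half-integer power

We finally show that the value $\epsilon_0=1/2$ cannot be increased. Take $a_s=a_0=\infty$, $a_\pm=0$, $m=1$, $V_\uparrow=x^2/2$, and $V_\downarrow=V_\uparrow-3/2$. With $\xi=t_2+e^{i\pi/3}t_1$, an eigenstate is

$$
\Psi\propto e^{-\sum_jx_j^2/2}\Big[|{\uparrow\downarrow\uparrow}\rangle+\mathrm{Re}\,\xi^{3/2}\,|{\uparrow\downarrow\downarrow}\rangle\Big].
$$

Indeed, $\mathrm{Re}\,\xi^{3/2}$ is harmonic and homogeneous of degree $3/2$. It has zero normal derivative on $\Sigma_1$ and vanishes on $\Sigma_2$.

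Only the spectator order $\uparrow\downarrow$ contributes to $n_{\uparrow\downarrow}$. After integration over the center of mass, $n_{\uparrow\downarrow}$ is the Fourier transform of

$$
g(r)=\int_0^\infty dt_1\int_{\max(-t_1,-r)}^\infty dt_2\;\Gamma(t_1,t_2,r)\,\mathrm{Re}\,\xi^{3/2},
$$

where $\Gamma$ is a positive Gaussian. The most singular part of $g'(r)$ is

$$
\int_{\max(0,r)}^\infty dt_1\,\Gamma\,\mathrm{Re}\,(e^{i\pi/3}t_1-r)^{3/2}.
$$

Repeated integration by parts writes this as the endpoint term $\frac15\Gamma(0)\,\mathrm{sgn}(r)|r|^{5/2}$ plus a $C^3$ function. Thus $g(r)-\frac2{35}\Gamma(0)|r|^{7/2}$ is $C^4$, and the singular term corresponds to $|q|^{-9/2}$. If Eq. (7) held with $\epsilon>1/2$, then $g'''$ would have a Hölder exponent above $1/2$ on each side of $r=0$, which is false.

## VII. Discussions

We have obtained the momentum distribution matrix through $q^{-4}$ for any number of 1D fermions with SOC and hybridized $s$- and $p$-wave interactions. Clusters of at most four atoms determine it, and the examples show that the three- and four-body terms are both needed.

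For experiments on the $\uparrow\uparrow$ model, Eq. (8) shows that $n_{\uparrow\downarrow}(q)-n_{\uparrow\downarrow}(-q)$ isolates $C_{SP}$, while the even part contains $C^{(3)}_{SP}$. When further $p$-wave channels interact, Eq. (9) shows that a spin-mixing $q^{-3}$ tail is not by itself evidence of $s$-$p$ hybridization.

The results concern the strictly 1D zero-range model. In a real gas they apply at momenta well below the scales set by the transverse confinement and the effective range. The remainder is proved at fixed $N$, and we do not claim that it is uniform in the thermodynamic limit. We have not examined the corresponding corrections to the Raman spectrum.

## Appendix A: Proof of Eq. (3)

We use Campanato's method of comparison with harmonic functions [17]. Multiply $\Psi$ by $\exp(ik_0\sum_j\sigma_j^zx_j)$, which commutes with $W_j$ and $K_j$ on $\Sigma_j$. With $\nu$ the outward normal, $\Psi$ becomes a weak solution of

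$$
\Delta\Psi=\mathcal U\Psi,\qquad (1-W_j)\Psi=0,\quad W_j\partial_\nu\Psi=\sqrt2K_j\Psi\quad\text{on }\Sigma_j,
$$

where $\mathcal U$ is a smooth matrix.

All estimates are local. We rescale a ball whose radius is an inverse power of $1+|x|$, so that the coefficients are bounded, and normalize the local $L^2$ norm to one. Undoing this scaling gives the rapidly decreasing factor $M$.

By Kato's inequality, $\Delta|\Psi|\ge-C|\Psi|$ and $\partial_\nu|\Psi|\le C|\Psi|$ hold weakly. For large $C'$, the function $|\Psi|\exp[C'\sum_{i<j}(x_j-x_i)]$ has nonpositive normal derivative. Its symmetric extension is then a subsolution of an equation with bounded coefficients. The local maximum principle [17] shows that $\Psi$ is bounded.

**1. Free solutions.** On the cone bounded by a subset of the faces, call $h$ *free* if it is harmonic, has locally finite energy, and obeys the boundary conditions with $K=0$. Separation of variables expands $h$ in homogeneous modes whose gradients are orthogonal on every centered ball. We need two facts.

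(a) Every nonconstant mode has degree at least 1.

(b) On a cone with two faces, every mode of degree below $1+\epsilon_0$ is affine.

Suppose first that $a_0=0$. Then $2W_j-1$ exchanges two spins and multiplies by a sign that is symmetric in them. These operators represent the permutation group. Reflection with them extends $h$ to a harmonic function on a full ball. All modes are therefore polynomials, which gives (a) and (b).

If $a_0\ne0$, then $W_j$ is diagonal in the $\uparrow,\downarrow$ basis. Each spin component obeys a Dirichlet or a Neumann condition on each face. A purely Neumann component extends by even reflection and has polynomial modes. This is the only case that occurs when $W=1$.

Suppose instead that $\Sigma_j$ is a Dirichlet face. Making all other faces Neumann can only lower the lowest eigenvalue $\lambda$ on the unit sphere. Let $h_*\ge0$ be the resulting lowest eigenfunction. Since $\partial_\nu t_j\ge0$ on the other faces, Green's formula on the sphere gives

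$$
(\lambda-N+1)\int h_*t_j=\int_{\partial}h_*\,\partial_\nu t_j\ge0 .
$$

Hence $\lambda\ge N-1$, which is (a).

Two faces meet at the angle $\pi/2$ or $\pi/3$. In the first case reflection again gives polynomials. In the second, the angular orders are $0,\frac32,3,\dots$, so the first nonpolynomial mode has degree $\frac32$. This proves (b).

**2. Comparison estimate.** Consider a ball of radius $r$ whose center lies on every face that it meets. Let $\|\cdot\|_r$ be the root mean square over its intersection with $\mathcal D$. Let $\ell$ be an affine function with $(1-W_j)\ell=0$ on these faces, and let $h$ be the free solution that equals $\Psi-\ell$ on the spherical boundary.

Test the equation with $\Psi-\ell-h$. The Poincaré and trace inequalities give

$$
\|\nabla(\Psi-\ell-h)\|_r\le C\Big(r+\max_j\sup\big|\sqrt2K_j\Psi-W_j\partial_\nu\ell\big|\Big). \tag{A1}
$$

Also $\|\nabla h\|_r\le\|\nabla(\Psi-\ell)\|_r$, because $h$ minimizes the Dirichlet integral.

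Take $\ell=0$. By (a), $\|\nabla h\|_{r/2}\le\|\nabla h\|_r$, and so

$$
\|\nabla\Psi\|_{r/2}\le\|\nabla\Psi\|_r+C .
$$

For an arbitrary center, divide the radii into ranges separated by the sizes of its gaps. Well inside each range, the ball lies between comparable balls centered at the point where the smaller gaps are closed, and the iteration applies to those. The remaining radii form at most $N$ intervals of bounded ratio, each of which costs a constant factor.

Therefore $\|\nabla\Psi\|_r\le C\log(2/r)\le C_\eta r^{-\eta}$ for every center. Morrey's criterion then gives $\Psi\in C^{1-\eta}$.

**3. Edges.** Let $x_0$ lie on exactly two faces, and put $\Psi_0=\Psi(x_0)$. There is an affine $\ell$ with bounded gradient and $\ell(x_0)=\Psi_0$ such that, on both faces,

$$
(1-W_j)\ell=0,\qquad W_j\partial_\nu\ell=\sqrt2K_j\Psi_0 . \tag{A2}
$$

It is constructed as follows.

- For two disjoint pairs $j$ and $l$, take $\ell=(1-t_jK_j-t_lK_l)\Psi_0$.
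- For a triple with $a_0=0$, multiply each nonzero spin component of $\Psi_0$ by $1-\sum(x_l-x_i)/a_{il}$. The sum runs over the three pairs $i<l$, and $a_{il}$ is $a_+$, $a_s$, or $a_-$ according to their spins. The extra normal derivative caused by the third atom lies in the $S^z=0$ triplet, which $W_j$ removes.
- For a triple with $a_0\ne0$, each face prescribes one directional derivative of each spin component in the plane normal to the edge. The direction is normal or tangential to that face. Since the angle is $\pi/3$, the two directions are independent, and a solution exists.

Let $e(r)$ be the minimum of $\|\nabla(\Psi-\ell)\|_r$ over all affine $\ell$ that obey Eq. (A2). For such $\ell$, the right side of Eq. (A1) is $O(r^{1-\eta})$. Absorb the affine part of $h$ into $\ell$. Then (b) gives

$$
e(r/2)\le2^{-\epsilon_0}e(r)+Cr^{1-\eta},\qquad r\le c\rho_3 .
$$

Step 2 gives $e(c\rho_3)\le C\rho_3^{-\eta}$. Iterating, with $\eta<1-\epsilon$, we find

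$$
e(r)\le Cr^\epsilon\rho_3^{-\epsilon-\eta}.
$$

Choose the minimizers $\ell_r$ with $\ell_r(x_0)=\Psi_0$. Summing over dyadic radii and using the Poincaré inequality gives

$$
|\nabla\ell_r|\le C\rho_3^{-\eta},\qquad \|\Psi-\ell_r\|_r\le Cr^{1+\epsilon}\rho_3^{-\epsilon-\eta}. \tag{A3}
$$

**4. Pointwise bounds.** A ball of radius $c\rho_2$ about any point meets at most one face. In such a ball the usual scaled interior and flat-boundary estimates for Dirichlet and Robin problems apply [17].

If $\rho_2\le c'\rho_3$, let $x_0$ be obtained by closing the two smallest gaps. Apply these estimates to $\Psi-\ell_r$ with $r=C\rho_2$. The interior source is $\mathcal U\ell_r$ and the boundary source is $\sqrt2K_j(\ell_r-\Psi_0)$. After scaling, both are $O(\rho_2^2\rho_3^{-\eta})$. Equation (A3) therefore gives

$$
|\nabla^u(\Psi-\ell_r)|\le C\rho_2^{1+\epsilon-u}\rho_3^{-\epsilon-\eta},\qquad 1\le u\le4 .
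$$

If $\rho_2>c'\rho_3$, subtract instead a value of $\Psi$ in the ball, taken on the face if there is one. Step 2 then gives $|\nabla^u\Psi|\le C\rho_2^{1-\eta-u}$. Together, the two cases prove Eq. (3).

Finally, integrate the bound with $u=2$ along a path through the interior. For $|x-x'|\le c\rho_3$ this gives

$$
|\nabla\Psi(x)-\nabla\Psi(x')|\le CM|x-x'|^\epsilon\rho_3^{-\epsilon-\eta}. \tag{A4}
$$

## Appendix B: The remainder in Eq. (7)

Let $\delta=\pi/|q|$ and choose $\eta$ with $\epsilon+2\eta<1$. For any function $g$, extended by zero outside its domain,

$$
\Big|\int ds\,e^{-iqs}g(s)\Big|\le\frac12\int ds\,|g(s+\delta)-g(s)| . \tag{B1}
$$

Near the coincidence sets, the integration measure is bounded by $C\rho_2\,d\rho_2\,d\rho_3$ in $\mathcal D$, by $C\,d\rho_2\,d\rho_3$ on a face, and by $C\,d\rho_3$ on an edge. The worst power of $\rho_3$ that occurs below is $\rho_3^{-\epsilon-2\eta}$, which is integrable. The factor $M$ controls large distances.

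**Terms dropped in Eq. (6).** Apply Eq. (B1) to $p^3f$. Split the domain into three parts: the region $\rho_2<C\delta$, the remaining points whose shift crosses no face, and the remaining layers of width $\delta$ along the faces. By Eq. (3), with the mean value theorem in the second part,

$$
\int dY\,\big|\widehat{p^3f}\big|\le C\Big[\int_0^{C\delta}\rho^{\epsilon-2}\rho\,d\rho+\delta\int_{\delta}^1\rho^{\epsilon-3}\rho\,d\rho+\delta\int_\delta^1\rho^{\epsilon-2}d\rho\Big]=O(\delta^\epsilon).
$$

Since $A_0$ is bounded, this controls $A_0\widehat{p^3f}^{\,\dagger}$.

For $p^2f$, use Eq. (3) with $\epsilon/2$ in place of $\epsilon$, and apply the Cauchy–Schwarz inequality in $x$ with a polynomial weight. The same splitting gives

$$
\int dY\,|Z|^2\le C\Big[\int_0^{C\delta}\rho^{\epsilon-2}\rho\,d\rho+\delta^2\int_\delta^1\rho^{\epsilon-4}\rho\,d\rho+\delta\int_\delta^1\rho^{\epsilon-2}d\rho\Big]=O(\delta^\epsilon).
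$$

Since $A_2$ is integrable, Eq. (5) also gives $\int dY\,|Z|=O(\delta)$. Since $\eta$ is arbitrary, $A_1$ is bounded in every $L^p$ with $p<\infty$. Hölder's inequality, with interpolation between the $L^1$ and $L^2$ bounds on $Z$, then gives $\int dY\,|A_1||Z|=O(\delta^\epsilon)$.

**Oscillating terms in Eq. (6).** The factors $J_j^u$ and $J_l^v$ are evaluated at configurations with the same set of gaps, so they share the same $\rho_2$ and $\rho_3$. Each integration by parts either adds a derivative or closes a gap of $Y$. The integrands that multiply $q^{-4}$ are therefore of three kinds.

1. *Two derivatives and no closed gap.* Up to the power of $\rho_3$, the integrand is $O(\rho_2^{\epsilon-1})$ and its gradient is $O(\rho_2^{\epsilon-2})$. Equation (B1) gives the bound $C\int_0^{C\delta}\rho^{\epsilon-1}d\rho+C\delta\int_\delta^1\rho^{\epsilon-2}d\rho=O(\delta^\epsilon)$.
2. *One derivative and one closed gap.* The region $\rho_3<C\delta$ contributes $O(\delta^{1-\eta})$. Elsewhere, Eq. (A4) gives $O(\delta^\epsilon)$.
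3. *No derivative and two closed gaps.* The Hölder continuity of $\Psi$ gives $O(\delta^{1-\eta})$.

Every such integral that retains a phase is thus $O(|q|^{-\epsilon})$. This completes the proof of Eq. (7).
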